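\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Unit denominators for the $p$-adic Shintani cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steele proved that, under a vanishing hypothesis on the test function, the
$p$-adic version of Hill's Shintani cocycle sends non-degenerate tuples to
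measures. We give a short proof by writing each value as a fraction whose
denominator is a unit. The argument does not use non-degeneracy, so it also
shows that the cocycle is measure-valued on all tuples in every dimension, as
Steele predicted.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simple explanation of why the $p$-adic Shintani cocycle has no
poles. The model is Euler's summation of the alternating series,
\[
  (1+q)(q-q^2+q^3-\cdots)=q .
\]
Multiplying by $1+q$ cancels every term except one at the end of the ray. If $q^k$
is read as the Dirac measure $\delta_k$ on $\Z_p$, with $p$ odd, then $1+q$ is
invertible, and so the series represents a measure. In $n$ dimensions the series
becomes $\sum_{v\in C}f(v)\delta_v$, where $C$ is a cone and $f$ is a function on a
lattice with period $M$ prime to $p$. The role of $1+q$ will be played by
\[
  N_u=\delta_0+\delta_u+\cdots+\delta_{(M-1)u}.
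\]

Hill's cocycle \cite{Hi07} attaches to $\alpha_1,\ldots,\alpha_n\in\GL_n(\Q)$ an
infinitesimal deformation of the cone on $\alpha_1w_1,\ldots,\alpha_nw_1$, where $w_1$
is a fixed vector. Summing $f$ over this cone gives a pseudo-measure. The main
theorem of Steele \cite[Theorem 5.8]{St12} asserts that this is a measure if $f$
satisfies a \emph{vanishing hypothesis} for $w_1$, the $\alpha_j$ fix $f$, and the
$\alpha_jw_1$ are linearly independent. Our proof runs as follows. Let $u_j$ be a
primitive lattice vector along $\alpha_jw_1$. The vanishing hypothesis says that
$N_{u_j}$ kills $f$. Therefore $N_{u_j}$ kills the series over the cone, except near
a certain subspace $H_j$. These subspaces meet only at the origin, so
$N_{u_1}\cdots N_{u_n}$ leaves a finite sum. Each $N_{u_j}$ is a unit, and we divide.
Linear independence is never used. We thus also obtain the statement for all
tuples (Theorem \ref{T:main}), which Steele proved for $n=2$ and predicted for
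larger $n$ at the end of \cite[\S5]{St12}.

Two methods for results of this kind are in the literature. Both begin by cutting
the cone into open simplicial cones with known generators; for Hill's cone this
rests on a lemma of Spiess \cite{Sp12} about non-degenerate tuples. Steele then
keeps the usual denominators $1-\delta_v$, which are not units, and shows that they
divide the numerator. To do so he passes to a sublattice adapted to the cone, takes
Amice transforms in its coordinates, computes residues, and sums over cosets. His
simplified proof in \cite[Appendix]{St13} has the same steps. The other method, due
to Cassou-Nogu\`es \cite{CN79} and adapted to the cocycle by Spiess \cite{Sp12},
expands a smoothed test function in additive characters and sums a geometric series
for each character and each cone, over a cyclotomic ring. The proof below needs no
description of the faces, no divisibility argument, no Amice transform and no
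characters. Charollois, Dasgupta and Greenberg \cite{CDG} prove integrality for a
different Shintani cocycle, which depends on an auxiliary vector and is zero on
degenerate tuples by definition. Steele \cite{St13} avoids the degenerate case by
changing to that cocycle. We know of no earlier proof of the degenerate case for
Hill's cocycle when $n>2$.

\subsection*{Acknowledgements}
The setting and the vanishing hypothesis are Steele's. The principle that a cone
series can be summed with any multiplier that makes it finite (Lemma \ref{L:any})
belongs to Hu and Solomon \cite{HS01}; see also \cite[\S3]{Hi07}. The idea of
arranging for unit denominators goes back to Cassou-Nogu\`es, and $N_u$ is the
product of her denominators $1-\zeta\delta_u$ over the $M$-th roots of unity
$\zeta\neq1$. Our contribution is the support argument of Proposition
\ref{P:criterion} together with Lemma \ref{L:walls}. The results we quote from Hill
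serve only to define the cocycle and to justify its name.

\section{Notation and Definitions}

Fix a prime $p$, a $\Q$-vector space $V$ of dimension $n$, and a lattice
$L\subset V$, and put $L_p=L\otimes\Z_p$. The characteristic function of a set $X$ is
written $[X]$. Let $\bA^{(p)}$ be the ring of finite adeles of $\Q$ away from $p$,
with the Haar measure $dt$ that gives $\widehat\Z^{(p)}=\prod_{\ell\ne p}\Z_\ell$
volume $1$. For a lattice $\Lambda$ put $\Lambda^{(p)}=\Lambda\otimes\widehat\Z^{(p)}$.

Throughout, $f'$ is a non-zero \emph{test function away from $p$}, that is, a locally
constant, compactly supported function $V\otimes\bA^{(p)}\to\Z$. We put
$f=f'\otimes[L_p]$ and use the same letter for its restriction to the dense subgroup
$V$. Choose a lattice $\Lambda\subset V$ with $\Lambda\otimes\Z_p=L_p$ and a positive
integer $M$ prime to $p$ such that
\begin{equation}\label{E:level}
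  f'\text{ is supported on }\Lambda^{(p)}
  \text{ and is periodic under }M\Lambda^{(p)}.
\end{equation}
For instance, $\Lambda=d^{-1}L$ and $M=d^2$ will do for a sufficiently divisible $d$
prime to $p$. As a function on $V$, $f$ agrees with $f'$ on $\Lambda$ and vanishes
elsewhere.

For linearly independent $v_1,\ldots,v_r\in V$, the \emph{open cone}
$C^o(v_1,\ldots,v_r)$ consists of the sums $\sum a_iv_i$ with all $a_i>0$; for $r=0$ it
is $\{0\}$. A \emph{cone function} is a finite $\Z$-linear combination of
characteristic functions of open cones. Only rational points will matter, so we
regard cone functions as functions on $V$. A \emph{segment parallel to $v$} is a set
$\{x+tv: t\in\Q,\ a\le t\le b\}$ with $x\in V$ and $a,b\in\Q$.

We identify the group ring $\Z[\Lambda]$, with basis $\{\delta_v\}$ and identity
$1=\delta_0$, with the finitely supported functions on $\Lambda$. The group of
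\emph{all} functions $g:V\to\Z$ is a $\Z[\Lambda]$-module under convolution:
$(\delta_v*g)(x)=g(x-v)$.

\section{Pseudo-measures and their denominators}

\subsection{Pseudo-measures}

Let $\cM(L_p)$ be the ring of bounded $\Q_p$-valued measures on $L_p$ under
convolution. It is a domain, and it contains $\Z[\Lambda]$ once $\delta_v$ is read as
a Dirac measure. As in \cite{St12}, the ring of \emph{pseudo-measures}
$\widetilde\cM(L_p)$ is obtained by inverting $1-\delta_v$ for all non-zero
$v\in L_p$.

Put $R=\Z[1/M]\subset\Z_p$. The measures whose values on compact open sets lie in
$R$ form the subring
\[
  \cM(L_p,R)=\varprojlim_m R[L_p/p^mL_p].
\]
For $u\in\Lambda$, set $N_u=\sum_{k=0}^{M-1}\delta_{ku}\in\Z[\Lambda]$.

\begin{lem}\label{L:unit}
The element $N_u$ is a unit of $\cM(L_p,R)$.
\end{lem}

\begin{proof}
Fix $m$ and work in $R[L_p/p^mL_p]$. Choose positive integers $a,c$ with
$aM=1+cp^m$, and put $s=\sum_{k=0}^{p^m-1}\delta_{ku}$. Since $\delta_u*s=s$, we have
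\[
  N_u*\Bigl(\sum_{k=0}^{a-1}\delta_{kMu}-\frac cM\,s\Bigr)
  =\sum_{k=0}^{cp^m}\delta_{ku}-cs=1 .
\]
Inverses are unique, so they are compatible as $m$ varies.
\end{proof}

\subsection{Pseudo-measures from cones}

Let $C=C^o(v_1,\ldots,v_r)$, with the $v_i$ rescaled to be periods of $f$ in
$\Lambda$, and let $\cP=\{\sum a_iv_i:0<a_i\le1\}$. The pseudo-measure of
\cite[\S4.3]{St12} is the usual sum of the geometric series
$\sum_{v\in C}f(v)\delta_v$, namely
\begin{equation}\label{E:def}
  \mu_{f',[C]}=\frac{\sum_{v\in\cP}f(v)\delta_v}
                    {(1-\delta_{v_1})*\cdots*(1-\delta_{v_r})}.
\end{equation}
For a cone function $\kappa$, one defines $\mu_{f',\kappa}$ by linearity. The next
lemma lets us use other denominators, and it shows along the way that
$\mu_{f',\kappa}$ is independent of the choices made. Here $f\kappa$ denotes the
pointwise product.

\begin{lem}\label{L:any}
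If $A\in\Z[\Lambda]$ and $Q=A*(f\kappa)$ has finite support, then
$A*\mu_{f',\kappa}=Q$.
\end{lem}

\begin{proof}
By telescoping, convolution with the denominator of \eqref{E:def} turns the function
$f[C]$ into the numerator. Let $\Delta$ be the product of these denominators over the
open cones occurring in $\kappa$. Then $\Delta*(f\kappa)$ has finite support and equals
$\Delta*\mu_{f',\kappa}$. Hence
\[
  \Delta*A*\mu_{f',\kappa}=A*(\Delta*(f\kappa))=\Delta*Q,
\]
and $\Delta$ is invertible in $\widetilde\cM(L_p)$.
\end{proof}

\subsection{A measure criterion}

\begin{defn}[{\cite[Definition 4.12]{St12}}]
The function $f'$ satisfies the \emph{vanishing hypothesis} for a non-zero $w\in V$ if
\[
  \int_{\bA^{(p)}}f'(x+tw)\,dt=0\qquad\text{for all }x\in V .
\]
\end{defn}

By a change of variable, the condition depends only on the line $\Q w$.

\begin{lem}\label{L:kill}
Suppose $f'$ satisfies the vanishing hypothesis for $w$, and let $u$ generate
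$\Lambda\cap\Q w$. Then $N_u*f=0$.
\end{lem}

\begin{proof}
The function $N_u*f$ vanishes off $\Lambda$, so let $x\in\Lambda$. Since $u$ belongs to
a basis of $\Lambda$, condition \eqref{E:level} shows that $t\mapsto f'(x-tu)$ is
supported on $\widehat\Z^{(p)}$ and is constant on each of the $M$ cosets
$k+M\widehat\Z^{(p)}$, $0\le k<M$. Thus
\[
  (N_u*f)(x)=\sum_{k=0}^{M-1}f'(x-ku)=M\int_{\bA^{(p)}}f'(x-tu)\,dt=0. \qedhere
\]
\end{proof}

\begin{defn}
A linear subspace $H\subset V$, of any dimension, is a \emph{wall} for a cone function
$\kappa$ in the direction $v$ if $\kappa$ is constant on every segment parallel to $v$
that does not meet $H$.
\end{defn}

\begin{prop}\label{P:criterion}
Suppose $f'$ satisfies the vanishing hypothesis for $v_1,\ldots,v_r$, and that the cone
function $\kappa$ has walls $H_1,\ldots,H_r$ in these directions with
$H_1\cap\cdots\cap H_r=0$. Then $\mu_{f',\kappa}\in\cM(L_p,R)$.
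\end{prop}

\begin{proof}
Let $u_j$ generate $\Lambda\cap\Q v_j$, and put
\[
  Q=N_{u_1}*\cdots*N_{u_r}*(f\kappa).
\]
If the segment from $x$ to $x-(M-1)u_j$ misses $H_j$, then $\kappa$ is constant on it,
and Lemma \ref{L:kill} gives
\[
  (N_{u_j}*(f\kappa))(x)=\kappa(x)\,(N_{u_j}*f)(x)=0 .
\]
So the support of $N_{u_j}*(f\kappa)$ has bounded image in $V/H_j$. The same is true of
$Q$, which is a finite sum of translates of this function. This holds for every $j$,
and the linear map $V\to\bigoplus_jV/H_j$ is injective. The support of $Q$ is therefore
a bounded subset of $\Lambda$, hence finite. By Lemmas \ref{L:any} and \ref{L:unit},
\[
  \mu_{f',\kappa}=N_{u_1}^{-1}*\cdots*N_{u_r}^{-1}*Q\in\cM(L_p,R). \qedhere
\]
\end{proof}

Steele's criterion for cones \cite[Theorem 4.15]{St12} is a special case.

\begin{cor}
Let $C$ be a finite disjoint union of open cones, and suppose $f'$ satisfies the
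vanishing hypothesis for each of their generators. Then $\mu_{f',[C]}$ is a measure.
\end{cor}

\begin{proof}
By linearity we may assume $C=C^o(v_1,\ldots,v_r)$. Take for $H_j$ the span of the
$v_i$ with $i\ne j$.
\end{proof}

\section{The Shintani cocycle}

\subsection{Hill's construction}

Order the field $\F=\Q((\eps_1))\cdots((\eps_n))$ as in \cite[\S4]{Hi07}. Exponents of
monomials are compared lexicographically, starting with the exponent of $\eps_n$. The
\emph{leading term} of a non-zero element is its term of least exponent, and the
element is positive when the coefficient of that term is positive.

Let $\cO\subset\F$ be the ring of elements bounded in absolute value by some rational
number. Let $\fm\subset\cO$ be the ideal of infinitesimals, the elements smaller in
absolute value than every positive rational number. Then $\eps_i\in\fm$ and
$\cO=\Q\oplus\fm$. A non-zero polynomial $P\in\Q[\eps_1,\ldots,\eps_n]$ is its leading
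term times a unit of $\cO$, and its other terms are infinitesimal multiples of the
leading one. So every term of $P$ lies in $\cO P$. In particular, for every
polynomial $P$,
\begin{equation}\label{E:drop}
  P|_{\eps_j=0}\in\cO P .
\end{equation}

Fix a basis $w_1,\ldots,w_n$ of $V$. For $\alpha_1,\ldots,\alpha_n\in\GL(V)$, put
\[
  B_i=\alpha_i(w_1+\eps_iw_2+\cdots+\eps_i^{n-1}w_n).
\]
These vectors form a basis of $V\otimes\F$ \cite[Lemma 1]{Hi07}. Let
$\lambda_1,\ldots,\lambda_n$ be the dual basis, and let $D=\det(B_1,\ldots,B_n)$,
computed in the basis $w_1,\ldots,w_n$. For $x\in V$, Hill sets
\[
  \sigma(\alpha_1,\ldots,\alpha_n)(x)=
  \begin{cases}
    \sign D&\text{if }\lambda_1(x),\ldots,\lambda_n(x)>0,\\
    0&\text{otherwise,}
  \end{cases}
\]
and shows that this is a cone function \cite[Theorem 1]{Hi07}.

\subsection{The measure-valued cocycle}

Let $\Gamma\subset\GL(V)$ be the stabilizer of $f$. Steele's \emph{$p$-adic Shintani
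cocycle} is the map
\[
  \Phi_{f'}:\Gamma^n\longrightarrow\widetilde\cM(L_p)/\Z\delta_0,\qquad
  (\alpha_1,\ldots,\alpha_n)\longmapsto\mu_{f',\sigma(\alpha_1,\ldots,\alpha_n)} .
\]
It inherits the cocycle relation from $\sigma$ \cite[Proposition 3]{Hi07}, a fact we
shall not use.

\begin{thm}\label{T:main}
If $f'$ satisfies the vanishing hypothesis for $w_1$, then
$\Phi_{f'}(\alpha_1,\ldots,\alpha_n)$ is a measure on $L_p$ for every
$(\alpha_1,\ldots,\alpha_n)\in\Gamma^n$. More precisely,
\[
  \mu_{f',\sigma(\alpha_1,\ldots,\alpha_n)}\in\cM(L_p,\Z[1/M]).
\]
\end{thm}

For \emph{non-degenerate} tuples, those with $\alpha_1w_1,\ldots,\alpha_nw_1$ linearly
independent, the first assertion is \cite[Theorem 5.8]{St12}. All that remains is to
find walls. For an ordinary $n$-dimensional open cone, the $j$-th wall is where the
$j$-th coordinate is zero. For Hill's cone it is where that coordinate is
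infinitesimal.

\begin{lem}\label{L:walls}
Let $\alpha_1,\ldots,\alpha_n\in\GL(V)$ and $v_j=\alpha_jw_1$. The subspace
\[
  H_j=\{x\in V:\lambda_j(x)\in\fm\}
\]
is a wall for $\sigma(\alpha_1,\ldots,\alpha_n)$ in the direction $v_j$, and
$H_1\cap\cdots\cap H_n=0$.
\end{lem}

\begin{proof}
If $x$ lies in every $H_j$, then the coordinates of $x=\sum\lambda_j(x)B_j$ in the basis
$w_1,\ldots,w_n$ are both rational and infinitesimal, so $x=0$.

Next we show that, for all $i,j$ and all $x\in V$,
\begin{equation}\label{E:key}
  \lambda_j(x)\,\lambda_i(v_j)\in\cO\,\lambda_i(x).
\end{equation}
By Cramer's rule, $D_k=D\lambda_k(x)$ is the determinant obtained from $D$ on replacing
$B_k$ by $x$. It is thus a polynomial that does not involve $\eps_k$. Set $\eps_j=0$ in
the identity $Dx=\sum_kD_kB_k$, and denote this substitution by a bar. It turns $B_j$
into $v_j$, and it changes neither $D_j$ nor the other $B_k$. Hence
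\[
  D_jv_j=\overline D\,x-\sum_{k\ne j}\overline{D_k}\,B_k .
\]
Apply $\lambda_i$. The left side becomes $D\lambda_j(x)\lambda_i(v_j)$. The right side
becomes $\overline D\lambda_i(x)-\overline{D_i}$, without the last term if $i=j$, and by
\eqref{E:drop} this lies in $\cO D\lambda_i(x)$. Dividing by $D$ gives \eqref{E:key}.

Now suppose that $\sigma(\alpha_1,\ldots,\alpha_n)$ is not constant on the segment
$\{x+tv_j:a\le t\le b\}$. Then the sign of some $\lambda_i$ is not constant there. So
$\lambda_i(v_j)\ne0$, and $\lambda_i(x+\tau v_j)=0$ for some $\tau\in\F$ with
$a\le\tau\le b$. Let $t$ be the rational number with $t-\tau\in\fm$. Then $a\le t\le b$,
so $y=x+tv_j$ lies on the segment, and $\lambda_i(y)=(t-\tau)\lambda_i(v_j)$. Applying
\eqref{E:key} to $y$ and cancelling $\lambda_i(v_j)$, we get
$\lambda_j(y)\in\cO\,(t-\tau)\subset\fm$. Thus the segment meets $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
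Each $\alpha_j$ fixes $f'\otimes[L_p]$. Evaluating at adelic vectors with $p$-component
$0$, we see that it fixes $f'$. Hence $f'(x+t\alpha_jw_1)=f'(\alpha_j^{-1}x+tw_1)$, and
$f'$ satisfies the vanishing hypothesis for $\alpha_jw_1$. Now apply Proposition
\ref{P:criterion} with the walls of Lemma \ref{L:walls}.
\end{proof}

\section{$p$-adic $L$-functions}

We close with the case used in arithmetic. Let $V=F$ be a totally real field of degree
$n$, let $L=\cO_F$ be its ring of integers, and take $w_1=1$. Let $\fc$ be an ideal of
prime norm $\ell\ne p$, and write $\cO_{F,\ell}=\cO_F\otimes\Z_\ell$. Consider a
smoothed test function
\[
  f'=g\otimes\bigl([\cO_{F,\ell}]-\ell\,[\fc\,\cO_{F,\ell}]\bigr),
\]
where $g$ is any non-zero test function away from $p$ and $\ell$.

\begin{cor}
For this $f'$, the value of $\Phi_{f'}$ on any chain in $\Z[\Gamma^n]$ is a measure.
\end{cor}

\begin{proof}
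By Theorem \ref{T:main}, it suffices to show that the factor at $\ell$ has integral
zero along each line $x+\Q_\ell$. This is clear if the line misses $\cO_{F,\ell}$.
Otherwise we may move $x$ along the line into $\cO_{F,\ell}$. Then
$x+t\in\cO_{F,\ell}$ exactly when $t\in\Z_\ell$. Since $\cO_F/\fc=\Z/\ell\Z$, we have
$x+t\in\fc\,\cO_{F,\ell}$ for $t$ in exactly one class modulo $\ell$. The integral is
$1-\ell\cdot\ell^{-1}=0$.
\end{proof}

Applied to the fundamental cycle of a group of totally positive units, this gives
\cite[Proposition 6.4]{St12}, with no need to choose the units so that the cycle is
non-degenerate. To pass from that measure to the $p$-adic zeta functions of
Deligne--Ribet \cite{DR80}, Cassou-Nogu\`es \cite{CN79} and Barsky \cite{Ba78}, one
identifies its moments by Shintani's formula. We add nothing to that step, and refer
to \cite[\S6]{St12} and \cite{Sp12}.

\end{document}
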